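\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{open}[theorem]{Open problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mC}{\mathcal C}
\newcommand{\mE}{\mathcal E}
\newcommand{\mH}{\mathcal H}
\newcommand{\mL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\area}{Area}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}
\numberwithin{equation}{section}

\begin{document}

\title[Optimal stability exponents]{Optimal exponents in the stability of isoperimetric inequalities for Laplace eigenvalues on surfaces}
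\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Karpukhin, Nahon, Polterovich and Stern showed that, in a number of conformal classes on surfaces, the deficit in the sharp upper bound for the first Laplace eigenvalue controls the square of the $W^{-1,2}$ distance to a maximizer. They posed the problem of proving this for all conformal classes on surfaces of negative Euler characteristic in which no maximizer comes from a branched cover of the sphere. We show that this statement is false, and that it remains false if the square is replaced by any other fixed power. In fact, every isolated minimum of a polynomial in two variables occurs as the profile of the deficit near a unique maximizer, on every orientable surface of sufficiently large genus. As a consequence, the optimal stability exponent can be any even integer $p\geqslant4$, and it need not be an integer.
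\end{abstract}

\section{Introduction and main results}

\subsection{Stability in a conformal class}
Let $M$ be a closed connected surface with a conformal class $\mC$. We denote by $\Lambda_1(M,\mC)$ the best constant in the isoperimetric inequality
\begin{equation}\label{eq:isop}
\lambda_1(M,g)\area(M,g)\leqslant\Lambda_1(M,\mC),\qquad g\in\mC,
\end{equation}
for the first nonzero Laplace eigenvalue. On the sphere it equals $8\pi$ by a theorem of Hersch \cite{Hersch}. Petrides \cite{Petrides} proved that in every conformal class equality is achieved by a metric with at most finitely many conical points.

The stability of \eqref{eq:isop} was first studied by Karpukhin, Nahon, Polterovich and Stern \cite{KNPS}, who asked how close an almost maximal metric has to be to a maximal one. Their quantitative estimates are all quadratic, and they suggested that this is a general feature of the problem. The purpose of the present paper is to show that maximizers can instead be degenerate to any finite order, and that the type of degeneracy can be prescribed.

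\subsection{Eigenvalues of measures and the stability exponent}
Fix a background metric $g\in\mC$, and write
\[
D(f)=\int_M|df|_g^2\,dv_g
\]
for the Dirichlet integral of a scalar or vector-valued function. It depends only on $\mC$. As in \cite{Kokarev,KS}, a nonzero Radon measure $\mu$ is \emph{admissible} if the identity on $C^\infty(M)$ extends to a compact map $W^{1,2}(M)\to L^2(\mu)$. The Rayleigh quotient $D(f)/\int f^2d\mu$ then defines eigenvalues $0=\lambda_0(\mu)<\lambda_1(\mu)\leqslant\dots$, which are the usual ones when $\mu$ is the area measure of a metric in $\mC$. By \cite{KS}, $\Lambda_1(M,\mC)$ is also the supremum of $\lambda_1(\mu)\mu(M)$ over admissible measures.

We call an admissible measure \emph{normalized} if $\lambda_1(\mu)=1$. Its \emph{deficit} is
\[
\delta(\mu)=\Lambda_1(M,\mC)-\mu(M)\geqslant0,
\]
and $\mu$ is \emph{maximal} if $\delta(\mu)=0$. Maximal measures have the form $|dU|_g^2dv_g$, where $U$ is a harmonic map to a sphere with $D(U)=\Lambda_1(M,\mC)$, see \cite{KS}. Such maps are also called maximal. Distances between measures are taken in the norm
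\[
\|\mu\|=\sup\Big\{\int_M\varphi\,d\mu:\ \varphi\in C^\infty(M),\ \|\varphi\|_{W^{1,2}(M,g)}\leqslant1\Big\}
\]
of the space $W^{-1,2}(M,g)$.

\begin{definition}
Inequality \eqref{eq:isop} is \emph{stable with exponent $p$} in $\mC$ if there are $c,\delta_0>0$ such that every normalized measure $\mu$ with $\delta(\mu)<\delta_0$ satisfies
\[
\delta(\mu)\geqslant c\,\|\mu-\mu_{\max}\|^p
\]
for some maximal measure $\mu_{\max}$. The exponent is \emph{optimal} if no smaller one has this property.
\end{definition}

The case $p=2$ is what is called quantitative stability in \cite{KNPS}. There it is established for $\mathbb{RP}^2$, for some conformal classes on the torus and the Klein bottle, and under two general hypotheses. The first is the existence of a minimal immersion by first eigenfunctions whose image is not contained in a great two-sphere \cite[Theorem 1.11]{KNPS}. The second is that maximal maps have no Jacobi fields other than those generated by rotations \cite[Corollary 4.2]{KNPS}. Open problem 1.18 of \cite{KNPS} asks for a proof of stability with exponent $2$ whenever $\chi(M)<0$ and no maximal map is a conformal branched cover of $\Sp$. Note that a branched cover has $D(U)\in8\pi\mathbb Z$. Hence the last condition holds if $\Lambda_1(M,\mC)\notin8\pi\mathbb Z$.

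\subsection{Main results}
Our first result gives a negative solution to this problem and shows that a different power would not help.

\begin{theorem}\label{thm:exponent}
Let $p\geqslant4$ be an even integer. Every closed orientable surface $M$ of sufficiently large genus carries a conformal class $\mC$ such that
\begin{enumerate}
\item the maximal measure is unique, and no maximal map is a conformal branched cover of $\Sp$;
\item inequality \eqref{eq:isop} is stable with exponent $p$, and this exponent is optimal.
\end{enumerate}
The same is true for $p=32/3$.
\end{theorem}

Theorem \ref{thm:exponent} is a special case of the following statement. Informally, near the maximizer the deficit behaves like an arbitrary given polynomial in two directions, and grows at least quadratically in the remaining ones.

\begin{theorem}[Prescribing the degeneracy]\label{thm:main}
Let $P$ be a real polynomial on $\R^2$ which vanishes at the origin and is positive in a punctured neighbourhood of it. There exists $\gamma_0$ with the following property. On every closed orientable surface $M$ of genus $\gamma\geqslant\gamma_0$ there are a conformal class $\mC$, constants $C,\delta_0>0$, and measures $\mu_x$, indexed by a disk $B\subset\R^2$ centred at the origin, such that:
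\begin{enumerate}
\item $\Lambda_1(M,\mC)\notin8\pi\mathbb Z$, the measure $\mu_0$ is the only maximal one, and
\[
C^{-1}|x|\leqslant\|\mu_x-\mu_0\|\leqslant C|x|;
\]
\item for every normalized measure $\mu$ with $\delta(\mu)<\delta_0$ there is $x\in B$ with
\[
P(x)+\|\mu-\mu_x\|^2\leqslant C\delta(\mu);
\]
\item for every $x\in B$ there is a normalized measure $\nu_x$ with
\[
\delta(\nu_x)+\|\nu_x-\mu_x\|^2\leqslant CP(x).
\]
\end{enumerate}
\end{theorem}

Both theorems are proved in Section \ref{sec:proofs}.

\begin{remark}
The failure of quadratic stability is not caused by rough measures or by the choice of norm. The measures $\nu_x$ have continuous densities, so for $x\neq0$ they can be replaced by area measures of smooth metrics. Moreover, the lower bound in (1) is obtained by integrating three fixed smooth functions. The examples therefore persist in every negative Sobolev norm.
\end{remark}

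Degenerate extremizers are known in other geometric inequalities. Chodosh, Engelstein and Spolaor \cite{CES} found them for the Riemannian isoperimetric inequality, and Engelstein, Neumayer and Spolaor \cite{ENS} for the Yamabe problem; see also Frank \cite{Frank}. In those problems the ambient geometry ranges over an infinite-dimensional space. Here the only free parameter is a point of a finite-dimensional moduli space. In addition, one has to prove that a degenerate critical point is a global maximum, in a conformal class where $\Lambda_1(M,\mC)$ is not known beforehand.

Our method gives no explicit bound for $\gamma_0$. It does not address the Bolza surface, or maximization over all conformal classes. It also leaves the following question unanswered.

\begin{open}
Is \eqref{eq:isop} stable with exponent $2$ in almost every conformal class on a given surface?
\end{open}

\subsection{Ideas of the proofs}
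We begin with a situation that is excluded in the problem above: a holomorphic map $u\colon X\to\Sp$ of degree $d$ given by first eigenfunctions. Such a map realizes equality in the Yang--Yau bound $\Lambda_1\leqslant8\pi d$ \cite{YY}. Maps of this kind were studied in \cite{MR,Ross,JLNNP,NS}. Composing $u$ with M\"obius transformations $G_a$, where $a$ is in the unit ball of $\R^3$, gives a three-parameter family of harmonic maps of equal energy.

Next we change the conformal structure by an amount $\eps$, in a direction in which $u$ does not persist as a holomorphic map. The energy along the family becomes $8\pi d+4\eps^2F(a)+O(\eps^3)$, where $F$ is computed from a finite-dimensional space of holomorphic forms. A Lyapunov--Schmidt reduction, as in \cite{CES,ENS}, combined with the key lemma of \cite{KNPS}, identifies the stability problem with the corresponding problem for a function of $a$.

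The main new step is to gain control of $F$. We build $X$ as a tower of double covers, so that the contributions of different floors to $F$ add up. When two branch values approach a point $\xi\in\Sp$, the contribution of the corresponding floor tends to the Poisson kernel of hyperbolic space with pole at $\xi$. Positive combinations of these functions realize an arbitrary jet of Cauchy data along a plane. Each contribution is also strictly superharmonic at the origin, which yields concavity across this plane. This produces a local maximum of $F$ of the required type.

To make the maximum global we use the fact, observed in \cite{CKM}, that M\"obius transformations can destroy the property of being given by first eigenfunctions. Six further floors, each unbranched over a cap slightly smaller than a hemisphere, ensure that this happens as soon as $a$ leaves a prescribed small ball. Throughout the construction the new eigenvalues are kept large by spreading many branch values over the sphere, in the spirit of the crushed ice problem \cite{RT}.

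\subsection{Plan of the paper}
Section \ref{sec:reduction} contains the finite-dimensional reduction near a branched cover. The covers are constructed in Section \ref{sec:covers}. In Section \ref{sec:proofs} we choose the conformal class and complete the proofs.

\section{Stability near a branched cover}\label{sec:reduction}

\subsection{Key lemma}
We need the following form of \cite[Lemma 2.1]{KNPS}.

\begin{lemma}\label{lem:key}
Let $\mu$ be normalized, and let $U\colon M\to\Sp$ be a $C^1$ map with $\int U\,d\mu=0$. Then $D(U)\geqslant\mu(M)$, and for every Lipschitz function $\varphi$,
\[
\Big|\int\varphi\,|dU|^2dv-\int\varphi\,d\mu\Big|^2\leqslant\big(D(U)-\mu(M)\big)\,D(\varphi U).
\]
\end{lemma}

\begin{proof}
Let $\bar f$ denote the $\mu$-average of $f$. The quadratic form $q(f)=D(f)-\int|f-\bar f|^2d\mu$ is nonnegative and bounded by $D(f)$. Since $|U|=1$ and $\bar U=0$, we have $q(U)=D(U)-\mu(M)$ and $q(U,\varphi U)=\int\varphi|dU|^2dv-\int\varphi\,d\mu$. Now apply the Cauchy--Schwarz inequality.
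\end{proof}

\subsection{Branched covers and their model functions}
By a \emph{cover} we mean a nonconstant holomorphic map $u\colon X\to\Sp\subset\R^3$ defined on a closed connected Riemann surface. We write $d$ for its degree, $u^1,u^2,u^3$ for its components, and $\sigma$ for the pullback of the round area measure. Then $|du|^2dv=2\sigma$, and the $u^j$ are eigenfunctions of $2\sigma$ with eigenvalue $1$.

For $a$ in the open unit ball $\mathbb B^3$ and $y\in\Sp$ put
\[
G_a(y)=\chi_a(y)(y+a)+a,\qquad\chi_a(y)=\frac{1-|a|^2}{1+2a\cdot y+|a|^2}.
\]
Thus $G_a$ is a M\"obius transformation, it scales lengths by $\chi_a$, and $G_a^{-1}=G_{-a}$. We set $u_a=G_a\circ u$, and write $\chi_a$ also for $\chi_a\circ u$.

\begin{definition}
A cover is \emph{nondegenerate} if $\lambda_4(2\sigma)>1$. In this case $\lambda_1(2\sigma)=1$, and the $u^j$ span the first eigenspace.

A cover is \emph{$r$-confining} if there are $K,\kappa>0$ with the following property. Whenever $r\leqslant|a|<1$, there exist Lipschitz functions $\phi_1,\phi_2$ on $X$ with disjoint supports such that
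\[
|\phi_i|\leqslant K,\qquad D(\phi_i)\leqslant K,\qquad\int\phi_i^2\,|du_a|^2dv\geqslant D(\phi_i)+\kappa.
\]
\end{definition}

Let $\mL$ be the Hilbert space of square integrable $(0,1)$-forms with values in the holomorphic line bundle $u^*T\Sp$. In a holomorphic coordinate $\zeta$ the norm is given by $\int|\alpha|^2=\int|\alpha(\partial_{\bar\zeta})|^2\,d^2\zeta$. The range of $\db$ on $W^{1,2}$ sections is closed in $\mL$. Denote its orthogonal complement by $\mH=\mH(X)$ and the projection onto $\mH$ by $\Pi$. By Serre duality, $\mH$ is finite-dimensional, and its elements are the metric duals of holomorphic one-forms with values in $u^*T^*\Sp$. The \emph{model function} of $\alpha\in\mL$ is
\begin{equation}\label{eq:model}
F_\alpha(a)=\min_v\int_X\chi_a^2\,|\db v-\alpha|^2,\qquad a\in\mathbb B^3,
\end{equation}
where $v$ runs over the $W^{1,2}$ sections of $u^*T\Sp$. Clearly $F_\alpha=F_{\Pi\alpha}$. Define $T_a\colon\mH\to\mH$ by $T_a\eta=\Pi(\chi_a^{-2}\eta)$.

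\begin{lemma}\label{lem:model}
Let $0\neq\eta\in\mH$.
\begin{enumerate}
\item $F_\eta(a)=\langle T_a^{-1}\eta,\eta\rangle$.
\item $\tr\Hess F_\eta(0)<0$.
\item Let $\pi'\colon X'\to X$ be a nonconstant holomorphic map, and regard $X'$ as a cover via $u\circ\pi'$. Then $(\deg\pi')^{-1/2}(\pi')^*$ embeds $\mH(X)$ isometrically into $\mH(X')$ and commutes with $T_a$. In particular, it preserves model functions.
\end{enumerate}
\end{lemma}

\begin{proof}
If $v$ is a minimizer in \eqref{eq:model} with $\alpha=\eta$, then $\omega=\chi_a^2(\eta-\db v)$ belongs to $\mH$. Hence $T_a\omega=\eta$ and $F_\eta(a)=\langle\chi_a^{-2}\omega,\omega\rangle=\langle\eta,\omega\rangle$. This is (1).

Since $\chi_a^{-2}=1+4a\cdot u+4|a|^2+4(a\cdot u)^2+O(|a|^3)$, the quadratic term in the Taylor expansion of $F_\eta$ is
\[
-4|a|^2\|\eta\|^2-4\|(a\cdot u)\eta\|^2+16\|\Pi((a\cdot u)\eta)\|^2 .
\]
Using $|u|=1$, we obtain
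\[
\tr\Hess F_\eta(0)=-32\sum_{j=1}^3\|u^j\eta-\Pi(u^j\eta)\|^2 .
\]
If $u^j\eta$ were in $\mH$, then the real nonconstant function $u^j$ would be a quotient of two holomorphic forms, which is impossible. This proves (2).

Finally, pullback preserves both holomorphic forms and $\db$-exact forms. It therefore commutes with $\Pi$. It also commutes with multiplication by $\chi_a^{-2}$ and multiplies squared norms by $\deg\pi'$. This gives (3).
\end{proof}

\subsection{The reduced energy}\label{sub:reduced}
Let $u\colon X\to\Sp$ be a nondegenerate cover. Let $\beta_t$ be smooth Beltrami differentials on $X$, depending smoothly on a parameter $t$ in a closed ball of a Euclidean space. For small $\eps$, let $\mC_{\eps,t}$ be the conformal class represented locally by $|d\zeta+\eps\beta_t\,d\bar\zeta|^2$. We choose background metrics in these classes depending smoothly on $(\eps,t)$, and denote the Dirichlet integral by $D_\eps$. The energy density of a map to $\Sp$ is twice its Jacobian plus four times the squared norm of its antiholomorphic derivative. Hence any map $U\colon X\to\Sp$ of degree $d$ satisfies
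\begin{equation}\label{eq:energy}
D_\eps(U)=8\pi d+4\int_X\frac{|\db U-\eps\beta_t\,\partial U|^2}{1-\eps^2|\beta_t|^2},
\end{equation}
where $\partial$ and $\db$ refer to the original complex structure.

\begin{proposition}\label{prop:reduced}
For $|a|\leqslant1/2$ and small $\eps$ there are maps $U_a\in C^{2,1/2}(X,\Sp)$, depending smoothly on $(a,\eps,t)$ and equal to $u_a$ for $\eps=0$, with the following properties.
\begin{enumerate}
\item The reduced energy $\mE(a)=D_\eps(U_a)$ has the form
\[
\mE(a)=8\pi d+4\eps^2F^{\eps,t}(a),
\]
where $F^{\eps,t}(a)$ is smooth in $(a,\eps,t)$ and $F^{0,t}=F_{\beta_t\partial u}$.
\item The tension field of $U_a$ in the class $\mC_{\eps,t}$ satisfies
\[
\big\|\Delta U_a-|dU_a|^2U_a\big\|_{L^2}\leqslant C|\nabla\mE(a)|.
\]
Here $\Delta$ is the nonnegative Laplacian of the background metric.
\end{enumerate}
\end{proposition}

\begin{proof}
We first find the holomorphic sections of $u^*T\Sp$. Expanding \eqref{eq:energy} with $\eps=0$ to second order at $u$ gives
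\[
D(v)-2\int|v|^2d\sigma=4\int|\db v|^2
\]
for every section $v$, viewed as a map to $\R^3$. Suppose that $\db v=0$. For $e\in\R^3$ the section $e-(e\cdot u)u$ is holomorphic and has $\sigma$-average $2e/3$. After subtracting such a section, we may assume that $\int v\,d\sigma=0$. The components of $v$ are then first eigenfunctions of $2\sigma$, so $v=Au$ for a constant matrix $A$. This matrix is skew-symmetric because $v\cdot u=0$. Thus the holomorphic sections are exactly the infinitesimal M\"obius transformations.

The differential of $G_a$ identifies $u^*T\Sp$ with $u_a^*T\Sp$ as holomorphic bundles and multiplies lengths by $\chi_a$. Consequently, the kernel of the Jacobi operator $4\db^*\db$ of $u_a$ is six-dimensional. It is spanned by the rotations $\mathfrak{so}(3)u_a$ and the derivatives $\partial u_a/\partial a_j$. Let $N_a$ be its $L^2$-orthogonal complement in the space of $C^{2,1/2}$ sections. By Schauder theory and the implicit function theorem, the function
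\[
N_a\ni v\mapsto D_\eps\Big(\frac{u_a+v}{|u_a+v|}\Big)
\]
has a unique small critical point $v_a$. It depends smoothly on the parameters and vanishes for $\eps=0$. Set
\begin{equation}\label{eq:Ua}
U_a=\frac{u_a+v_a}{|u_a+v_a|}.
\end{equation}

Write $v_a=\eps\dot v+O(\eps^2)$. By \eqref{eq:energy},
\[
\mE(a)=8\pi d+4\eps^2\int|\db\dot v-\beta_t\,\partial u_a|^2+O(\eps^3).
\]
The equation for $v_a$, taken to first order in $\eps$, says that $\dot v$ minimizes this integral over $N_a$. It then minimizes it over all sections. Transporting the integral to $u^*T\Sp$ gives \eqref{eq:model}, and (1) follows.

The first variation of $D_\eps$ at $U_a$ vanishes in the directions coming from $N_a$, and along $\mathfrak{so}(3)U_a$. Along $\partial U_a/\partial a_j$ it equals $\partial\mE/\partial a_j$. For $\eps=0$ these three spaces give a direct sum decomposition of the tangent fields, with projections bounded in $L^2$. The same therefore holds uniformly for small $\eps$. This proves (2).
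\end{proof}

\subsection{From the reduced energy to eigenvalues}
We keep the notation of the previous subsection. Eigenvalues are now taken in the class $\mC_{\eps,t}$, and $\rho_a=|dU_a|^2dv$ is the energy measure of $U_a$ in this class. In particular, $\rho_a(X)=\mE(a)$.

\begin{proposition}\label{prop:eigen}
Suppose that $u$ is nondegenerate and $r$-confining, where $0<r\leqslant1/4$. There are $r'\in(0,r)$ and $C,\delta_0>0$ such that the following holds for all small $\eps$ and all $t$.
\begin{enumerate}
\item If $\mu$ is normalized and $\mu(X)\geqslant8\pi d-\delta_0$, then there is $a$ with $|a|<r$ and
\[
\|\mu-\rho_a\|^2\leqslant C\big(\mE(a)-\mu(X)\big).
\]
\item If $|a|\leqslant r'$, then there is a normalized measure $\nu$ with continuous density such that
\[
|\nu(X)-\mE(a)|+\|\nu-\rho_a\|^2\leqslant C|\nabla\mE(a)|^2 .
\]
\item $\|\rho_a-\rho_b\|\leqslant C|a-b|$ for $|a|,|b|\leqslant1/2$, and $|a-b|\leqslant C\|\rho_a-\rho_b\|$ for $|a|,|b|\leqslant r'$.
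\end{enumerate}
\end{proposition}

\begin{proof}
(1) Multiply $v_a$ in \eqref{eq:Ua} by a cutoff function of $a$. This gives a continuous family $\hat U_a$, $a\in\mathbb B^3$, which equals $U_a$ for $|a|\leqslant r$ and $u_a$ for $|a|\geqslant1/2$. The energy measure of $\hat U_a$ in $\mC_{\eps,t}$ differs from the energy measure of $u_a$ in the original class by $O(\eps)$ in total variation, uniformly in $a$. For $|a|\leqslant1/2$ this follows from smooth dependence on $\eps$. For $|a|\geqslant1/2$ it holds because the ratio of the two densities is $1+O(\eps)$.

An admissible measure has no atoms. Hence the $\mu$-average of $\hat U_a$ extends continuously to the closed ball and is the identity on its boundary. As in Hersch's argument, it follows that $\int\hat U_a\,d\mu=0$ for some $a\in\mathbb B^3$.

Suppose that $|a|\geqslant r$, and let $\phi_1,\phi_2$ be the functions from the definition of an $r$-confining cover. We have $D_\eps(\hat U_a)-\mu(X)\leqslant\delta_0+C|\eps|$. Also $D_\eps(\phi_i^2\hat U_a)\leqslant C$, with a constant independent of $a$. Lemma \ref{lem:key} with $\varphi=\phi_i^2$ gives
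\[
\int\phi_i^2\,d\mu\geqslant D_\eps(\phi_i)+\kappa-C\sqrt{\delta_0+|\eps|}>D_\eps(\phi_i),
\]
provided $\delta_0$ and $\eps$ are small. Some nontrivial linear combination of $\phi_1,\phi_2$ has zero $\mu$-average. Since the supports are disjoint, its Rayleigh quotient is less than $1$, which is a contradiction.

Thus $|a|<r$ and $\hat U_a=U_a$. As $D_\eps(\varphi U_a)\leqslant C\|\varphi\|^2_{W^{1,2}}$, the claim follows from Lemma \ref{lem:key}.

(2) Write $U=U_a$, $\rho=\rho_a$ and $\theta=|\nabla\mE(a)|$. Note that $\theta=O(\eps^2)$. The symmetric matrix
\[
A_{ij}=D_\eps(U^i,U^j)-\int U^iU^j\,d\rho
\]
has trace zero, and $|A|\leqslant C\theta$ by Proposition \ref{prop:reduced}(2). The six products $u^iu^j$, $i\leqslant j$, are linearly independent in $L^2(\sigma)$. Therefore, if $r'$ and $\eps$ are small, there is a linear combination $W$ of the products $U^iU^j$ with
\[
\int U^iU^jW\,d\rho=A_{ij},\qquad\|W\|_{L^\infty}\leqslant C\theta .
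\]
Taking the trace shows that $\int W\,d\rho=0$. Thus the positive measure $\tilde\nu=(1+W)\rho$ has mass $\mE(a)$.

Let $V$ be the span of $U^1,U^2,U^3$, and let $Q(f)=D_\eps(f)-\int f^2d\tilde\nu$. By construction $Q$ vanishes on $V$. Moreover,
\begin{equation}\label{eq:quasi}
|Q(f,\varphi)|\leqslant C\theta\|f\|_{W^{1,2}}\|\varphi\|_{W^{1,2}},\qquad f\in V,\ \varphi\in W^{1,2}(X).
\end{equation}
The density of $\tilde\nu$ is uniformly close to that of $2\sigma$. By nondegeneracy, the eigenvalues $\lambda_1,\lambda_2,\lambda_3$ of $\tilde\nu$ are close to $1$, while $\lambda_4(\tilde\nu)\geqslant1+c$ for a fixed $c>0$.

Let $V'$ be the span of the first three nonconstant eigenfunctions. Decompose $f\in V$ as $f_0+f_1+f_2$, where $f_0$ is constant, $f_1\in V'$, and $f_2$ is orthogonal in $L^2(\tilde\nu)$ to constants and to $V'$. Then
\[
Q(f,f_2-f_0)=Q(f_2)-Q(f_0)\geqslant c'\big(\|f_0\|^2_{W^{1,2}}+\|f_2\|^2_{W^{1,2}}\big).
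\]
By \eqref{eq:quasi}, the norms of $f_0$ and $f_2$ are at most $C\theta\|f\|_{W^{1,2}}$. Hence $f\mapsto f_1$ is an isomorphism from $V$ onto $V'$, and
\[
|Q(f_1)|=|Q(f_0)+Q(f_2)|\leqslant C\theta^2\|f_1\|_{W^{1,2}}^2 .
\]
It follows that $|\lambda_1(\tilde\nu)-1|\leqslant C\theta^2$. The measure $\nu=\lambda_1(\tilde\nu)\tilde\nu$ has the required properties.

(3) The upper bound follows from the smooth dependence of $U_a$ on $a$. For the lower bound, consider the map $a\mapsto\int u\,d\rho_a\in\R^3$. When $\eps=0$ it equals
\[
2d\int_{\Sp}y\,\chi_a(y)^2\,dv(y)=-\frac{32\pi d}{3}\,a+O(|a|^2).
\]
So this map is uniformly bi-Lipschitz on $\{|a|\leqslant r'\}$ if $r'$ and $\eps$ are small.
\end{proof}

\section{Construction of the covers}\label{sec:covers}

\subsection{Double covers with many branch points}
The following two lemmas allow us to take double covers without losing nondegeneracy.

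\begin{lemma}\label{lem:disks}
Let $E\subset\Sp$ be a finite set. Let $Z\subset\Sp$ be either empty or a closed cap smaller than a hemisphere. For all small $s>0$ there is a finite set $S\subset\Sp$, of even cardinality at least $8$, with the following properties. The open disks of radius $s$ centred at the points of $S$ are disjoint, the closure of their union $\Omega$ is disjoint from $Z\cup E$, and every nonzero $h\in W^{1,2}(\Sp)$ with $D(h)\leqslant2\int h^2$ satisfies
\begin{equation}\label{eq:disks}
\int_\Omega h^2>8s^2\int_{\Sp}h^2 .
\end{equation}
\end{lemma}

\begin{proof}
Take a maximal $2s$-separated subset of the set of points at distance at least $2s$ from $Z\cup E$. Remove one point if the cardinality is odd, and call the result $S$. Only \eqref{eq:disks} needs to be checked.

The disks of radius $2s$ centred at the points of $S$ cover the above set, apart from at most one such disk. Hence, as $s\to0$, every weak limit of the indicator functions of $\Omega$ is at least $1/4$ almost everywhere outside $Z$.

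Suppose that \eqref{eq:disks} fails along a sequence $s\to0$, for functions $h_s$ with unit $L^2$ norm. A subsequence converges strongly in $L^2$ to a function $h$ with $\int h^2=1$ and $D(h)\leqslant2$. Since $\int_\Omega h_s^2\to0$, this function vanishes almost everywhere outside $Z$. This is absurd if $Z$ is empty. Otherwise it contradicts the fact that the first Dirichlet eigenvalue of $Z$ is greater than $2$.
\end{proof}

\begin{lemma}\label{lem:double}
Let $u\colon X\to\Sp$ be a nondegenerate cover. Let $S$ and $\Omega$ be given by Lemma \ref{lem:disks}, where $E$ contains the branch values of $u$. Let $X'\to X$ be a double cover whose branch set meets $u^{-1}(\Omega)$ exactly in $u^{-1}(S)$. Then the composition $u'\colon X'\to\Sp$ is nondegenerate.
\end{lemma}

\begin{proof}
Let $\sigma'$ be the pullback of the round measure to $X'$. The eigenfunctions of $2\sigma'$ can be chosen even or odd under the involution of $X'\to X$, and the even ones come from $X$. So it suffices to rule out an odd eigenfunction $f$ with $D(f)\leqslant2\int f^2d\sigma'$.

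Each component of $(u')^{-1}(\Omega)$ is a double cover of a disk of radius $s$, branched at the centre. In geodesic polar coordinates, $f$ changes sign when the angle $\vartheta$ increases by $2\pi$. Thus $\int f_\vartheta^2\,d\vartheta\geqslant\frac14\int f^2\,d\vartheta$ on every circle, and therefore
\[
\int_{(u')^{-1}(\Omega)}f^2\,d\sigma'\leqslant4s^2D(f)\leqslant8s^2\int_{X'}f^2\,d\sigma'.
\]
Now let $h(y)^2$ be the sum of $f^2$ over the fibre of $u'$ above $y$, with $h\geqslant0$. Then $h\in W^{1,2}(\Sp)$, $D(h)\leqslant D(f)$ and $\int h^2=\int f^2d\sigma'$. The last display contradicts \eqref{eq:disks}.
\end{proof}

For a nonempty set $S'\subset\Sp$ of even cardinality, let $Y_{S'}$ be the double cover of the sphere branched over $S'$. To \emph{adjoin} $Y_{S'}$ to a cover $X$ means to pass to the normalization $X'$ of the fibre product $X\times_{\Sp}Y_{S'}$. The surface $X'$ is a double cover of $X$. It maps holomorphically to $Y_{S'}$, and this map intertwines the two involutions. Lemma \ref{lem:double} applies to $X'$ whenever $S'\cap\Omega=S$.

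\subsection{Model functions with prescribed jets}
Fix an integer $N\geqslant2$. Let $J$ be the set of multi-indices $\ell=(\ell_1,\ell_2,\ell_3)$ with $1\leqslant|\ell|\leqslant N$ and $\ell_3\leqslant1$. For a function $F$ defined near $0\in\R^3$ put
\[
jF=\big(\partial^\ell F(0)\big)_{\ell\in J}\in\R^J .
\]
This vector records the Cauchy data of $F$ along the plane $a_3=0$, up to order $N$ and modulo constants.

\begin{proposition}\label{prop:jets}
There are a nondegenerate cover $X\to\Sp$ and unit vectors $\eta_1,\dots,\eta_n\in\mH(X)$ such that
\begin{enumerate}
\item the model function of $\sum\sqrt{w_i}\,\eta_i$ is $\sum w_iF_{\eta_i}$ for all $w_i\geqslant0$;
\item the origin is an interior point of the convex hull of $jF_{\eta_1},\dots,jF_{\eta_n}$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: Poisson kernels.} For $\xi\in\Sp$ let $k_\xi(a)=\chi_a(\xi)^2$. From the formula for $\chi_a$,
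\[
\partial^\ell k_\xi(0)=(-2)^{|\ell|}(|\ell|+1)!\,\xi^\ell+\text{(a polynomial in $\xi$ of lower degree)}.
\]
We claim that these functions of $\xi$, with $\ell\in J$, are linearly independent on $\Sp$. A polynomial vanishing on $\Sp$ is divisible by $|\xi|^2-1$, so its homogeneous part of top degree is divisible by $|\xi|^2$. For a nontrivial combination of our functions, this part is nonzero and has degree at most one in $\xi_3$. This proves the claim.

On the other hand, $\int_{\Sp}k_\xi(a)\,dv(\xi)=4\pi$ for all $a$. So the vector $jk_\xi$ has mean zero over the sphere. It follows that no nonzero linear functional on $\R^J$ is nonnegative on all the vectors $jk_\xi$. Hence the origin lies in the interior of their convex hull, and thus in the interior of the convex hull of finitely many of them, say $jk_{\xi_1},\dots,jk_{\xi_n}$. This property persists if each of these $n$ vectors is moved by less than some $\tau>0$.

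\emph{Step 2: colliding branch values.} Let $S\subset\Sp$ have even cardinality at least $8$, and let $\xi\notin S$. Consider $Y=Y_{S\cup\{\xi,\xi'\}}$ with $\xi'\neq\xi$ close to $\xi$. In a stereographic coordinate $z$ whose pole is not in $S\cup\{\xi\}$, the curve $Y$ is given by
\[
y^2=R(z)=(z-\xi)(z-\xi')\prod_{\zeta\in S}(z-\zeta).
\]
As $\deg R\geqslant8$, the expression $y^{-1}dz\otimes dz$ is a holomorphic one-form on $Y$ with values in the pullback of $T^*\Sp$. Let $\eta\in\mH(Y)$ be the corresponding unit vector. The pushforward of $|\eta|^2$ to the sphere is a probability measure proportional to
\[
\frac{(1+|z|^2)^2}{|R(z)|}\,d^2z .
\]
As $\xi'\to\xi$, the integral of this expression tends to infinity, while its integral outside any neighbourhood of $\xi$ stays bounded. So the probability measure converges to the Dirac mass at $\xi$.

The function $\chi_a^{-2}$ extends holomorphically to a fixed neighbourhood of $0$ in $\mathbb C^3$ on which $|\chi_a^{-2}-1|\leqslant1/2$. There $\|T_a^{-1}\|\leqslant2$, and
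\[
\|T_a\eta-\chi_a(\xi)^{-2}\eta\|\leqslant\|(\chi_a^{-2}-\chi_a(\xi)^{-2})\eta\|\longrightarrow0
\]
uniformly in $a$. By Lemma \ref{lem:model}(1), $F_\eta\to k_\xi$ uniformly on this neighbourhood. The Cauchy estimates give $jF_\eta\to jk_\xi$.

\emph{Step 3: the tower.} Let $X_0=\Sp$. The identity map is a nondegenerate cover. Given $X_{i-1}$, apply Lemma \ref{lem:disks} with $Z=\emptyset$ and with $E$ consisting of $\xi_i$ and the branch values of $X_{i-1}$. This gives $S$ and $\Omega$. By Step 2 we can choose $\xi_i'\notin\Omega$ so that $Y_i=Y_{S\cup\{\xi_i,\xi_i'\}}$ carries a unit vector $\eta_i\in\mH(Y_i)$ with $|jF_{\eta_i}-jk_{\xi_i}|<\tau$. Let $X_i$ be obtained by adjoining $Y_i$ to $X_{i-1}$. It is nondegenerate by Lemma \ref{lem:double}.

Set $X=X_n$. By Lemma \ref{lem:model}(3), each $\mH(Y_i)$ embeds in $\mH(X)$ as a subspace invariant under all $T_a$, and the embedding preserves model functions. This gives (2).

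All elements of $\mH(Y_i)$ are odd under the involution of $Y_i$, because the sphere has no nonzero holomorphic quadratic differentials. Hence their pullbacks to $X_i$ are odd under the involution of $X_i\to X_{i-1}$. The pullbacks from $Y_1,\dots,Y_{i-1}$ are even under this involution. So the subspaces $\mH(Y_i)\subset\mH(X)$ are mutually orthogonal, and (1) follows from Lemma \ref{lem:model}(1).
\end{proof}

\subsection{Confining covers of every large genus}

\begin{proposition}\label{prop:confine}
Let $X\to\Sp$ be a nondegenerate cover and let $0<r\leqslant1/4$. For every sufficiently large $\gamma$ there are a Riemann surface $X'$ of genus $\gamma$ and a holomorphic map $X'\to X$ such that the composition $X'\to\Sp$ is a nondegenerate $r$-confining cover.
\end{proposition}

\begin{proof}
Let $e$ run over the six vectors $\pm e_1,\pm e_2,\pm e_3$, and put
\[
Z_e=\{y\in\Sp:\ y\cdot e\geqslant r/3\}.
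\]
For each $e$ in turn, apply Lemma \ref{lem:disks} with $Z=Z_e$ and with $E$ the set of branch values of the cover constructed so far, and adjoin the resulting double cover $Y_e=Y_S$. By Lemma \ref{lem:double} we obtain a nondegenerate cover $X''$. Note that $Y_e$ is unbranched over $Z_e$.

Apply Lemma \ref{lem:disks} once more, with $Z=\emptyset$ and with $E$ the set of branch values of $X''$. Let $X'\to X''$ be a double cover branched over the preimage of $S$ and over an even number of further points outside the preimage of $\Omega$. The cover $u\colon X'\to\Sp$ is nondegenerate by Lemma \ref{lem:double}. By the Riemann--Hurwitz formula, each additional pair of branch points increases the genus by one. So all sufficiently large genera occur.

It remains to show that $u$ is $r$-confining. Let $r\leqslant|a|<1$, and choose $e$ with $a\cdot e\leqslant-r/\sqrt3$. Writing out the inequality $G_{-a}(y)\cdot e\geqslant r/3$, we find that $G_a(Z_e)=\{y:\ y\cdot m\geqslant b\}$, where
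\[
m=(1-|a|^2)e+2\Big(a\cdot e+\frac r3\Big)a,\qquad b=2a\cdot e+\frac r3(1+|a|^2).
\]
Here $b\leqslant-4r/9$ and $|m|\leqslant4$. Also $m\neq0$, since $G_a(Z_e)\neq\Sp$. Thus $G_a(Z_e)$ contains the cap $\{y\cdot m\geqslant-r|m|/9\}$, which is larger than a hemisphere. The first Dirichlet eigenvalue $\lambda$ of this cap depends only on $r$, and $\lambda<2$. Let $\psi$ be the corresponding eigenfunction, with unit $L^2$ norm and extended by zero.

The function $\psi\circ u_a$ is supported in $u^{-1}(Z_e)$. The map $u$ factors through $Y_e$, which is a trivial cover over $Z_e$. Hence $u^{-1}(Z_e)$ is the disjoint union of two closed sets, each covering $Z_e$ with degree $d/2$, where $d=\deg u$. Let $\phi_1,\phi_2$ be the restrictions of $\psi\circ u_a$ to these sets, extended by zero. By conformal invariance,
\[
D(\phi_i)=\frac{d\lambda}{2},\qquad\int\phi_i^2\,|du_a|^2dv=d,\qquad|\phi_i|\leqslant\max|\psi|.
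\]
This proves the claim, with $\kappa=d(1-\lambda/2)$.
\end{proof}

\section{Degenerate maximizers}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:main}}
The function $\varrho\mapsto\min_{|x|=\varrho}P(x)$ is semialgebraic, and it is positive for small $\varrho>0$. Hence there is a rational number $p(P)\geqslant2$ such that
\begin{equation}\label{eq:loj}
\min_{|x|=\varrho}P(x)\asymp\varrho^{\,p(P)}\qquad\text{as }\varrho\to0 .
\end{equation}
Here and below $\asymp$ means that the ratio of the two sides lies between positive constants. Fix an integer $N\geqslant\max\{p(P),\deg P\}$. We write $a=(x,s)\in\R^2\times\R$, and regard polynomials in $x$ as functions of $a$.

The remaining choices are made in the following order: the model function, the radius $r$, the surface, and the conformal class.

\smallskip
\emph{Step 1: the model function.} Take $X$ and $\eta_1,\dots,\eta_n$ from Proposition \ref{prop:jets}. By part (2) of that proposition, the linear map $w\mapsto\sum w_i\,jF_{\eta_i}$ has a right inverse $L$, and its kernel contains a vector $w^\circ$ with positive entries. Let $t$ range over the polynomials in $x$ of degree at most $N$ without constant term. Put
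\[
w(t)=L\,j(t-P)+Kw^\circ,\qquad F^t=\sum_iw_i(t)F_{\eta_i},
\]
so that $jF^t=j(t-P)$. In other words,
\begin{equation}\label{eq:cauchy}
\begin{split}
F^t(x,0)&=F^t(0)-P(x)+t(x)+O(|x|^{N+1}),\\
\partial_sF^t(x,0)&=O(|x|^N).
\end{split}
\end{equation}
We fix $K$ so large that $w(0)$ has positive entries and
\[
\partial_s^2F^0(0)=\sum_iw_i(0)\tr\Hess F_{\eta_i}(0)+\tr\Hess P(0)<0 .
\]
This is possible by Lemma \ref{lem:model}(2). From now on $t$ lies in a small closed ball on which all the $w_i(t)$ are positive.

\smallskip
\emph{Step 2: the radius.} For small $r$, we have $\partial_s^2F^0<0$ on the cylinder $\mathcal Q=\{|x|\leqslant r,\ |s|\leqslant r\}$, and $F^0(x,\cdot)$ has a critical point in $(-r/2,r/2)$ for each $|x|\leqslant r$. Any smooth function $F$ that is $C^2$-close to $F^0$ on $\mathcal Q$ has the same properties. For such $F$, denote the critical point by $s_F(x)$ and put
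\[
\Phi_F(x)=F(x,s_F(x))=\max_{|s|\leqslant r}F(x,s).
\]
Both $s_F$ and $\Phi_F$ depend smoothly on $x$ and on any parameters in $F$. By \eqref{eq:cauchy} we have $s_{F^t}(x)=O(|x|^N)$, and hence
\begin{equation}\label{eq:Phi}
\Phi_{F^t}(x)=\Phi_{F^t}(0)-P(x)+t(x)+O(|x|^{N+1}).
\end{equation}
Let $K_1$ be a strict upper bound for the norm of the $(N+1)$-st derivative of $\Phi_{F^0}$ near the origin. Using \eqref{eq:loj}, we fix $r\leqslant1/4$ so small that all of the above holds for $|x|\leqslant r$, and
\begin{equation}\label{eq:r}
K_1|x|^{N+1}\leqslant\tfrac12P(x)\qquad\text{for }|x|\leqslant r .
\end{equation}

\smallskip
\emph{Step 3: the surface.} Apply Proposition \ref{prop:confine} with this $r$. For every $\gamma\geqslant\gamma_0$ we obtain a nondegenerate $r$-confining cover $u\colon M\to\Sp$ of genus $\gamma$ which factors through $X$. We regard the $\eta_i$ as elements of $\mH(M)$. By Lemma \ref{lem:model}(3), this does not change their model functions or those of their linear combinations.

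Smooth forms vanishing near the ramification points of $u$ are dense in $\mL$, so $\Pi$ maps them onto the finite-dimensional space $\mH(M)$. Each such form equals $\beta\,\partial u$ for a smooth Beltrami differential $\beta$. Choose $\beta^{(i)}$ with $\Pi(\beta^{(i)}\partial u)=\eta_i$, and set
\[
\beta_t=\sum_i\sqrt{w_i(t)}\,\beta^{(i)} .
\]
By Proposition \ref{prop:jets}(1), the model function of $\beta_t\,\partial u$ is $F^t$. We are now in the setting of Propositions \ref{prop:reduced} and \ref{prop:eigen}, with $F^{0,t}=F^t$.

\smallskip
\emph{Step 4: the conformal class.} Let $\Theta(\eps,t)$ be the Taylor polynomial of degree $N$ at the origin of
\[
\Phi_{F^{\eps,t}}-\Phi_{F^{\eps,t}}(0)+P .
\]
The map $\Theta$ is smooth, and $\Theta(0,t)=t$ by \eqref{eq:Phi}. By the implicit function theorem there is a smooth curve $t(\eps)$ with $t(0)=0$ and $\Theta(\eps,t(\eps))=0$. We fix a small $\eps>0$ and put
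\[
\mC=\mC_{\eps,t(\eps)},\qquad F=F^{\eps,t(\eps)},\qquad a(x)=(x,s_F(x)),\qquad a_*=a(0).
\]
As $\eps\to0$, the function $F$ converges smoothly to $F^0$ on $\mathcal Q$, and $a_*\to0$. So we may assume that $|a_*|<r'$ and that the $(N+1)$-st derivative of $\Phi_F$ is bounded by $K_1$. Taylor's formula and \eqref{eq:r} give
\[
\tfrac12P(x)\leqslant\Phi_F(0)-\Phi_F(x)\leqslant\tfrac32P(x)\qquad\text{for }|x|\leqslant r .
\]
From now on constants may depend on $\eps$. Since $\partial_s^2F<0$, we conclude that
\begin{equation}\label{eq:profile}
\mE(a_*)-\mE(x,s)\asymp P(x)+(s-s_F(x))^2\qquad\text{on }\mathcal Q .
\end{equation}
In particular, $a_*$ is the unique maximum point of $\mE$ in $\mathcal Q$, and $\nabla\mE(a_*)=0$. Furthermore, $F(a_*)\to\sum w_i(0)>0$ as $\eps\to0$. So we may also assume that
\begin{equation}\label{eq:window}
8\pi d<\mE(a_*)<8\pi(d+1).
\end{equation}

\smallskip
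\emph{Step 5: conclusion.} Put $\mu_x=\rho_{a(x)}$. Proposition \ref{prop:eigen}(2), applied at $a_*$, shows that $\mu_0$ is normalized. Its mass is $\mE(a_*)$. By Proposition \ref{prop:eigen}(1) and \eqref{eq:profile}, no normalized measure has larger mass. Hence
\[
\Lambda_1(M,\mC)=\mE(a_*),
\]
and this number is not in $8\pi\mathbb Z$ by \eqref{eq:window}.

Let $\mu$ be normalized with $\delta(\mu)<\delta_0$. Then $\mu(M)>8\pi d-\delta_0$, so Proposition \ref{prop:eigen}(1) provides a point $a=(x,s)\in\mathcal Q$. Using \eqref{eq:profile} and then the upper bound in Proposition \ref{prop:eigen}(3), we get
\begin{align*}
\delta(\mu)&=\big(\mE(a_*)-\mE(a)\big)+\big(\mE(a)-\mu(M)\big)\\
&\geqslant c\big(P(x)+(s-s_F(x))^2+\|\mu-\rho_a\|^2\big)\\
&\geqslant c'\big(P(x)+\|\mu-\mu_x\|^2\big).
\end{align*}
By \eqref{eq:r}, $P$ is positive for $0<|x|\leqslant r$. So, after decreasing $\delta_0$, we can ensure that $x$ lies in any given disk $B$ centred at the origin. This proves (2). Taking $\delta(\mu)=0$ shows that $\mu_0$ is the only maximal measure. We choose $B$ so small that $|a(x)|\leqslant r'$ on $B$. Then the two-sided bound in (1) follows from Proposition \ref{prop:eigen}(3).

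Finally, let $\Psi=\mE(a_*)-\mE$. This function is nonnegative near $a_*$, and its Hessian is bounded there by some $K_2>0$. For $a$ close to $a_*$,
\[
0\leqslant\Psi\big(a-K_2^{-1}\nabla\Psi(a)\big)\leqslant\Psi(a)-\frac{|\nabla\Psi(a)|^2}{2K_2}.
\]
After shrinking $B$, we deduce from \eqref{eq:profile} that $|\nabla\mE(a(x))|^2\leqslant CP(x)$ on $B$. Let $\nu_x$ be the measure given by Proposition \ref{prop:eigen}(2) at $a(x)$. Then
\[
\delta(\nu_x)+\|\nu_x-\mu_x\|^2\leqslant\Psi(a(x))+C|\nabla\mE(a(x))|^2\leqslant CP(x).
\]
This proves (3). \qed

\subsection{Proof of Theorem \ref{thm:exponent}}
Let $P$ be as in Theorem \ref{thm:main}, and assume that the number $p=p(P)$ in \eqref{eq:loj} is greater than $2$. We show that $p$ is the optimal exponent in the conformal class given by that theorem. Assertion (1) of Theorem \ref{thm:exponent} is then contained in Theorem \ref{thm:main}(1).

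If $\delta(\mu)$ is small, parts (1) and (2) of Theorem \ref{thm:main} give
\[
\|\mu-\mu_0\|\leqslant\|\mu-\mu_x\|+C|x|\leqslant C\big(\delta(\mu)^{1/2}+\delta(\mu)^{1/p}\big).
\]
So \eqref{eq:isop} is stable with exponent $p$. Conversely, take a sequence of nonzero points $x\to0$ along which $P(x)\leqslant C|x|^p$. By parts (1) and (3),
\[
\delta(\nu_x)\leqslant C|x|^p,\qquad\|\nu_x-\mu_0\|\geqslant c|x|-C|x|^{p/2}\geqslant\frac c2|x| .
\]
Since $\mu_0$ is the only maximal measure, no smaller exponent is possible.

For even $p\geqslant4$, take $P=x_1^p+x_2^2$, for which $p(P)=p$. For the last assertion, take
\[
P=(x_1^3-x_2^4)^2+x_1^8 .
\]
Along the curve $x=(\varrho^4,\varrho^3)$ we have $P\asymp|x|^{32/3}$. For small $x$ with $|x_1|\geqslant\frac12|x_2|^{4/3}$, we have $P\geqslant x_1^8\geqslant c|x|^{32/3}$. For all other small $x$, we have $P\geqslant cx_2^8\geqslant c'|x|^8$. Hence $p(P)=32/3$. \qed

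\end{document}
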